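\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Oi}{O(\kappa^\infty)}

\begin{document}

\title{Berry's Phase, Offset Charge, and the Magnus Force on a Vortex
in a Large Josephson Junction Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berry's phase fixes the Magnus coefficient of an array vortex only up to an
integer. We determine this integer for the one-vortex Hamiltonian of a large
periodic array with rational charge $Q$ per cell. For an open and dense set of
such Hamiltonians, on every lattice, the coefficient is $Q$ minus the nearest
integer. It is independent of the grain material and of the junction
parameters. The proof rests on a planar inequality for tunneling between
momentum-space valleys. As consequences, the Hall conductance of a honeycomb
array can change sign as the array grows, and an arbitrarily weak superlattice
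can reverse or remove that of a square array.
\end{abstract}

\maketitle

Gaitan and Shenoy \cite{gs} carried the Berry phase of a moving vortex
\cite{ath} over to Josephson junction arrays. Their coarse grained action was
that of a 2D film. They concluded that the Magnus force is set by the
condensate density, and that a Hall sign anomaly is inherited from the grain
material. Others found a force set by the offset charges \cite{faz}, or
essentially no force \cite{none}. The sharpest general result is due to Huber
and Lindner \cite{hl}, building on Ref.~\cite{laa}. If $2\pi\alpha$ is the
Berry flux through one cell of vortex positions, then $\alpha$ differs from the
number $Q$ of pairs per cell by an integer. This leaves both the size and the
sign of the force open. For particular square-lattice models the integer has
been obtained from limiting arguments, small clusters and Hartree-Fock theory,
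and was found to depend on the interactions \cite{laa,hl,bhl}. We know of no
general rule for it.

This Letter supplies such a rule for large arrays. We work at $T=0$, without
dissipation, and start from the one-vortex Hamiltonian of Refs.~\cite{laa,hl},
extended to any periodic array. No further approximation is made. We prove the
following. (1) Let $Q$ be rational and not half an odd integer. For generic
vortex Hamiltonians and all sufficiently large arrays,
\begin{equation}
\alpha=\{Q\}\equiv Q-(\text{the integer nearest to }Q).\label{main}
\end{equation}
We also obtain the exponent of the gap that protects this value. (2) The same
holds for all uniform square and rectangular arrays. (3) A small honeycomb
array rounds the charge of each grain separately, whereas a large one rounds
the charge of the cell, so size alone can reverse the Hall sign. (4) The Hall
conductance of a large array is unstable against arbitrarily weak periodic
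modulation.

Closest in method is the work of Ozawa, Price and Carusotto \cite{opc}. In a
one-band, nearest-neighbor approximation they mapped the trapped square-lattice
Hofstadter model onto a Harper model in momentum space, and they studied its
Chern number with respect to the trap center. Within that approximation the
square case of (\ref{main}) follows from the window rule of Thouless {\em et
al.} \cite{tknn}. That rule is known to fail on other lattices \cite{aky}. Our
main point is that planarity restores it for tunneling between valleys,
whatever the lattice of the array.

\underline{{\em (i) Single Vortex}:} Consider an array of $N$ cells of area $A$
on a torus, pierced by one flux quantum. The fluxes through the two holes of
the torus select a point $R$ \cite{laa}. A vortex at $r$ leaves a uniform phase
gradient $2\pi\hat z\times(r-R)/NA$, whose energy is a positive quadratic form
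in $r-R$, divided by $N$. In linear coordinates that make this form isotropic,
\begin{equation}
H(R)=H_0+\kappa^2|r-R|^2,\qquad \kappa\propto N^{-1/2}.\label{ham}
\end{equation}
The vortex sites are the plaquettes, unfolded onto the plane. They are periodic
under a lattice $\cL$ with basis $a_1,a_2$, and there are finitely many per
cell. $H_0$ describes hopping and pinning. A circuit around grain $i$ gives the
phase $2\pi\nu_i$, where $2e\nu_i$ is the offset charge, and $Q$ is the sum of
the $\nu_i$ over a cell. Thus $H_0$ commutes with magnetic translations $T_a$,
$a\in\cL$, whose generators obey
\[
T_1T_2=e^{2\pi iQ}\,T_2T_1 .
\]
We allow $H_0$ to be {\em any\/} $N$-independent Hermitian operator of finite
range that commutes with the $T_a$.

When the ground state $\psi(R)$ is nondegenerate for all $R$, define
\[
\alpha=\frac1{2\pi}\int_{\rm cell}d^2R\;
\nabla_R\times i\langle\psi|\nabla_R\psi\rangle .
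\]
The cell-averaged Magnus coefficient is $2\pi\hbar\alpha/A$, and the Hall
conductance is $(4e^2/h)N\alpha$ \cite{hl}. Since $T_aH(R)T_a^{-1}=H(R+a)$,
parallel transport along $a_i$ takes $\psi$ to $c_iT_i\psi$ for some phase
$c_i$. The two routes across a cell give $c_1c_2T_1T_2\psi$ and
$c_1c_2T_2T_1\psi$. This reproduces the Huber-Lindner relation
\begin{equation}
\alpha\equiv Q\pmod 1 .\label{cong}
\end{equation}
To obtain (\ref{main}) we must therefore show that $\psi(R)$ is nondegenerate
and that $|\alpha|<1/2$.

\underline{{\em (ii) Momentum Space}:} Let $Q=p/q$ in lowest terms. Choose a
gauge in which the commuting operators $T_1^q$ and $T_2$ are ordinary
translations, and let $\cL'$ be spanned by $qa_1$ and $a_2$. The Bloch matrix
$M(k)=e^{-ik\cdot r}H_0e^{ik\cdot r}$ acts on the finite-dimensional space
$\mathcal X$ of $\cL'$-periodic functions. For an $\mathcal X$-valued function
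$v(k)$ put
\[
Z_Rv={\rm const}\int d^2k\;e^{ik\cdot(r-R)}v(k).
\]
Then $H(R)Z_R=Z_R\cH$, where
\[
\cH=-\kappa^2\nabla_k^2+M(k)\quad\text{on }L^2(\mathbb R^2;\mathcal X).
\]
By Plancherel's theorem, $\cH$ is the direct integral of the $H(R)$ over
$\mathbb R^2/\cL'$. A large array is thus a semiclassical problem, with
$\kappa$ as the small parameter.

Let $b_1,b_2$ be reciprocal to $a_1,a_2$, and let $\Lambda$ be spanned by
$b_1/q$ and $b_2/q$. If $ps\equiv1\pmod q$, the unitaries $e^{-ib_1\cdot r/q}$
and $e^{-ib_2\cdot r/q}T_1^s$ preserve $\mathcal X$. Their ordered products
give $k$-independent unitaries $S_g$, $g\in\Lambda$, with
\begin{equation}
M(k+g)=S_gM(k)S_g^{-1}.\label{equiv}
\end{equation}
Hence the operators $(\tau_gv)(k)=S_gv(k-g)$ commute with $\cH$. For any basis
of $\Lambda$, the two $\tau$'s commute up to $e^{\pm2\pi is/q}$, a primitive
$q$th root of unity.

Let $W(k)$ be the lowest eigenvalue of $M(k)$, with eigenvector $\chi(k)$. Our
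first condition is the following.

(A) {\em $W(k)$ is a simple eigenvalue for all $k$. Modulo $\Lambda$, it takes
its least value at a single point, where its Hessian is positive definite.}

Shift $k$ and the energy so that $W\ge0$ vanishes exactly on $\Lambda$. These
points are the wells, or valleys. We measure paths by the Agmon length
$\int\sqrt W\,|dk|$ and write $d(k)$ for the distance from $0$ to $k$. Note
that $d(-g)=d(g)\ge c|g|$ on $\Lambda$. Here and below, $c$ and $C$ are
positive constants independent of $\kappa$. Let $g_1$ minimize $d$ on
$\Lambda\setminus\{0\}$, let $g_2$ minimize it on
$\Lambda\setminus\mathbb Rg_1$, and set $d_i=d(g_i)$. Parallel transport of
$\chi(0)$ along a path $\gamma$ from $0$ to $g$ gives $z(\gamma)S_g\chi(0)$,
with $|z(\gamma)|=1$. The other two conditions exclude ties and cancellations.

(B) {\em The only minimizers of $d$ among the nonzero wells on $\mathbb Rg_1$
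are $\pm g_1$. The only minimizers among the wells off this line are
$\pm g_2$.} We allow $d_1=d_2$.

(C) {\em For each of $g_1$ and $g_2$, the numbers $z(\gamma)$ of the minimal
paths lie in an open half of the unit circle.} This is automatic if the minimal
path is unique.

A minimal path to $g_1$ or $g_2$ meets no third well, since one of its two legs
would then contradict minimality. It is therefore a smooth geodesic between its
endpoints.

These conditions are open. A small $C^2$ change of $M$, or a small change of
the quadratic form in (\ref{ham}), preserves (A). After recentering the wells,
it multiplies all lengths by factors uniformly close to 1, and so preserves (B)
up to relabeling. The new minimal paths accumulate on the old ones, in $C^1$
away from the wells. Within distance $\varrho$ of a well their Euclidean length
is $O(\varrho)$. Hence the $z(\gamma)$ converge, and (C) persists.

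The conditions are also dense. Hermitian matrices with a repeated eigenvalue
have codimension three. By transversality, a small smooth change respecting
(\ref{equiv}) makes $W$ simple on the two-dimensional torus
$\mathbb R^2/\Lambda$. Next add a small periodic scalar function $\ge0$ with a
single, nondegenerate zero at one minimum of $W$. This gives (A). Now choose
minimal paths $\gamma_1,\gamma_2$ to $g_1,g_2$, and add a small smooth periodic
function $\ge0$ that vanishes exactly on their translates. Every path that
leaves these translates becomes longer. A geodesic between wells that stays on
them shares an arc with one of them, and so coincides with it. Thus (B) and (C)
hold. Finally, a smooth $M$ obeying (\ref{equiv}) corresponds to a rapidly
decaying $H_0$ commuting with the $T_a$, and cutting off its range is a small
$C^2$ change. So {\em on every lattice and for every rational $Q$, conditions
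(A)--(C) hold on an open dense set of finite-range $H_0$.}

\underline{{\em (iii) Tunneling Between Valleys}:} We now reduce $H(R)$ exactly
to a $q\times q$ matrix and estimate its entries. The method is that of Helffer
and Sj\"ostrand \cite{hs}; for vector-valued versions see Ref.~\cite{vec}. We
give the argument because we need a lower bound for a matrix potential with
infinitely many wells. The symbol $\Oi$ means smaller than every power of
$\kappa$.

We use two standard facts \cite{hs}. First, $d$ is smooth, with
$|\nabla d|^2=W$, near $0$ and near the interior points of any minimal path
from $0$ that passes through no other well. So $d$ is smooth on an open set
$\mathcal O$ that contracts to $0$ under the flow of $-\nabla d$ and contains
the minimal paths to $\pm g_1,\pm g_2$, apart from their far endpoints. Second,
if $\beta$ and $F$ are smooth and $\beta(0)=0$, then
$(2\nabla d\cdot\nabla+\beta)f=F$ has a smooth solution on $\mathcal O$, with
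prescribed $f(0)$, exactly when $F(0)=0$.

Insert $u_0=\kappa^{-1/2}e^{-d/\kappa}\sum_{j\ge0}\kappa^jA_j$ and
$E_0=\sum_{j\ge0}\kappa^{j+1}e_j$ in $(\cH-E_0)u_0=0$. This gives
$(M-W)A_0=0$ and, with $A_{-1}=0$,
\[
(M-W)A_{j+1}+(2\nabla d\cdot\nabla+\nabla^2d-e_0)A_j
=\nabla^2A_{j-1}+\sum_{i=1}^je_iA_{j-i}.
\]
Take $e_0=\nabla^2d(0)$. The component along $\chi$ is a transport equation of
the stated form, and it fixes $e_j$ and the $\chi$ component of $A_j$. The
other components fix the part of $A_{j+1}$ orthogonal to $\chi$. In particular,
$A_0$ is a positive function times the parallel transport of $\chi(0)$ along
the minimal path. Summing the series asymptotically gives a real $E_0$ and a
function $u_0$ with $(\cH-E_0)u_0=\Oi e^{-d/\kappa}$ on compact subsets of
$\mathcal O$.

Let $B_g$ be the disc of small radius $\delta$ about the well $g$. Let $w$ be
$u_0$ cut off smoothly inside $B_0$, with both scaled so that $\|w\|=1$. The
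states $w_g=\tau_gw$ are orthonormal. Let $P$ project onto their span, and put
$P^\perp=1-P$. Fix a small $\eta>0$. For any function $Y$ that vanishes on the
discs and obeys $0\le Y\le(1-\eta/2)W$, we claim that for small $\kappa$
\begin{equation}
P^\perp(\cH-Y)P^\perp\ge(e_0+c)\kappa\,P^\perp .\label{coer}
\end{equation}
A fixed smooth partition of unity separates the discs from the rest of the
plane at a cost $O(\kappa^2)$. Away from the wells, $M-Y$ is bounded below by a
positive constant. In a disc, split off the $\chi$ component by a smooth
unitary $v\mapsto\tilde v$. Then
$\kappa^2|\nabla v|^2\ge(1-\sqrt\kappa)\kappa^2|\nabla\tilde v|^2
-C\kappa^{3/2}|\tilde v|^2$. The low eigenvalues of the scalar operator
$-\kappa^2\nabla^2+W$ are those of its harmonic approximation up to $o(\kappa)$
\cite{sim}. So the second Dirichlet eigenvalue of $\cH$ in the disc exceeds
$(e_0+2c)\kappa$, and the first eigenvector is $w+\Oi$. This proves
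(\ref{coer}).

For $E<(e_0+c/2)\kappa$ we can therefore eliminate $P^\perp$ and define
\[
K(E)=P\cH P-P\cH P^\perp G\,P^\perp\cH P,\qquad
G=(P^\perp\cH P^\perp-E)^{-1}.
\]
Both $K-E_0$ and $\partial_EK$ are $\Oi$. Put $u=w-GP^\perp\cH w$. Then $Pu=w$
and $u-w=\Oi$. The tunneling amplitudes $J_g=\Oi$ are defined by
\begin{equation}
(\cH-E)u=(K-E)w=\sum_{g\in\Lambda}J_gw_g .\label{J}
\end{equation}

To pass to fixed $R$, set $f_b(R)=e^{ib\cdot R}Z_R\tau_bw$ for $b\in\Lambda$.
Adding to $b$ a vector reciprocal to $\cL'$ changes $f_b$ only by a constant
phase. There remain $q$ distinct vectors. They are orthogonal and of equal
constant norm, because their momenta are disjoint in the Brillouin zone, and
they span the range of $P$ at $R$. They also obey
\begin{equation}
f_b(R+a)=T_af_b(R),\qquad a\in q\cL .\label{frame}
\end{equation}
Applying $\tau_b$ to (\ref{J}) shows that in this basis
\begin{equation}
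K(E;R)=E+\sum_gJ_g\,e^{-ig\cdot R}\rho_g .\label{K}
\end{equation}
Here $\rho_g$ is the constant unitary $q\times q$ matrix induced by
$\tau_b\mapsto\tau_b\tau_g$. The $j$th level of $H(R)$, for $j\le q$, is the
unique $E$ that equals the $j$th eigenvalue of $K(E;R)$. These levels lie in an
interval $I$ of width $\Oi$ about $E_0$, and all other levels lie at least
$c\kappa$ higher. The estimates below are uniform for $E\in I$.

{\em Upper bound.} For bounded Lipschitz $\varphi$ we have Agmon's identity
\begin{equation}
{\rm Re}\,\langle e^{2\varphi/\kappa}v,(\cH-E)v\rangle
=\langle e^{\varphi/\kappa}v,(\cH-|\nabla\varphi|^2-E)e^{\varphi/\kappa}v\rangle .
\label{agmon}
\end{equation}
Let $d_\delta$ be the distance from $0$ when $W$ is replaced by zero on the
discs. A path of length $d_\delta$ visits $O(1+d_\delta)$ discs, each of Agmon
diameter $O(\delta^2)$. Hence $d\le d_\delta+C\delta^2(1+d_\delta)$. Take
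$\varphi=(1-\eta/2)d_\delta$, capped at a large constant that is afterwards
sent to infinity. This weight is constant on each disc, so it commutes with
$P$. Take $v=u-w$. Then $P^\perp(\cH-E)v=-P^\perp\cH w$ is supported in $B_0$,
where $\varphi=0$. Eqs.~(\ref{coer}) and (\ref{agmon}) therefore bound
$e^{\varphi/\kappa}v$ and $\kappa\nabla(e^{\varphi/\kappa}v)$ in $L^2$. Using
also $J_g=\langle(\cH-E)w_g,u\rangle$, we find for small enough $\delta$
\begin{equation}
\big\|e^{[(1-\eta)d-\eta]/\kappa}\,(|u|+\kappa|\nabla u|)\big\|\le C,\qquad
|J_g|\le Ce^{-(1-\eta)d(g)/\kappa}.\label{upper}
\end{equation}
The choices are made in the order $\eta$, $\delta$, $\kappa$. Every smallness
requirement on $\eta$ below depends only on the geometry of $d$.

{\em Lower bound.} Let $g$ be $g_1$ or $g_2$, and put $L=d(g)$ and
$d'(k)=d(k-g)$. The minimal paths fill the compact set $\Gamma=\{d+d'=L\}$.
Define
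\[
\Phi_0=\tfrac12(L+d-d'),\qquad \Phi=\min(\Phi_0,2L/3).
\]
Then $0\le\Phi\le d$ and $|\nabla\Phi|^2\le W$. Moreover $\Phi=d$ only on
$\Gamma_0=\Gamma\cap\{d\le2L/3\}$. Choose a smooth cutoff $\zeta\ge0$,
compactly supported in $\mathcal O$ and equal to 1 near $\Gamma_0$. Outside
that neighborhood $d-\Phi\ge c$. For small $\eta$, Eq.~(\ref{upper}) then makes
$e^{\Phi/\kappa}u$ and its gradient exponentially small there, in $L^2$.
Consequently $v=\zeta(u-u_0)$ satisfies
\[
\|v\|=\Oi,\qquad \|e^{\Phi/\kappa}(\cH-E)v\|=\Oi .
\]
Apply (\ref{agmon}) with $\varphi=\Phi-\mu\kappa\ln(1+\Phi/\mu\kappa)$, where
$\mu$ is a large constant. On the support of $\zeta$ we have $W\ge cd$, so
\[
W-|\nabla\varphi|^2\ge\frac{W\mu\kappa}{d+\mu\kappa}\ge E+\kappa
\qquad\text{where }d\ge\mu\kappa .
\]
Where $d\le\mu\kappa$, the weight $e^{\varphi/\kappa}$ is at most $e^\mu$, and
the bound on $\|v\|$ applies. Thus $e^{\varphi/\kappa}v=\Oi$ in the Sobolev
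space $H^1$. Since $e^{(\Phi-\varphi)/\kappa}\le C\kappa^{-\mu}$,
\begin{equation}
e^{\Phi/\kappa}(u-\zeta u_0)=\Oi\quad\text{in }H^1(\mathbb R^2).\label{wkb}
\end{equation}
The same argument for $-g$, translated by $\tau_g$, applies to $u'=\tau_gu$.
Its weight is $\Phi'=\min(L-\Phi_0,2L/3)$, and we call its cutoff $\zeta'$ and
its leading amplitude $A_0'$.

Let $\xi=\xi_0(\Phi_0)$. Here $\xi_0$ is smooth, equals 0 below $L/3$ and 1
above $2L/3$, and has derivative $\dot\xi_0>0$ in between. Green's identity
reads
\[
\langle\xi u',(\cH-E)u\rangle-\langle(\cH-E)u',\xi u\rangle
=\kappa^2\!\int\nabla\xi\cdot(u'^\dagger\nabla u-\nabla u'^\dagger\,u).
\]
Insert (\ref{J}) on the left. The wells $0$ and $g$ together contribute exactly
$J_g$. At all other wells $d+d'\ge L+c$, so by (\ref{upper}) they contribute
$\Oi e^{-L/\kappa}$ in total. On the right, $\Phi+\Phi'=L$ wherever
$\nabla\xi\ne0$, so (\ref{wkb}) may be substituted. The result is
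\[
J_g=-\frac12\int\zeta\zeta'\,\dot\xi_0\,e^{-(d+d')/\kappa}
\left[\,|\nabla d-\nabla d'|^2A_0'^\dagger A_0+O(\kappa)\right]
+\Oi e^{-L/\kappa}.
\]
On a minimal path $\gamma$ we have $|\nabla d-\nabla d'|^2=4W$, and
$A_0'^\dagger A_0$ is a positive multiple of $z(\gamma)$. By (C), after
multiplication by one fixed phase, the bracket has real part at least $c$ near
the relevant part of $\Gamma$. The rest of the integral is exponentially
smaller than $e^{-L/\kappa}$. Keeping only a disc of radius $\kappa$ about the
midpoint of one path gives the first inequality in
\begin{equation}
c\kappa^2e^{-d_i/\kappa}\le|J_{g_i}|\le Ce^{-d_i/\kappa},\qquad i=1,2 .
\label{lower}
\end{equation}
The second follows from $d+d'\ge L$.

\underline{{\em (iv) Planarity}:} It is not enough that the remaining $J_g$ be
small. The gap of (\ref{K}) opens only at high order in $J_{g_2}$, and a single
long jump might compete with this process and change the integer. We now show
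that it cannot. The tool is the exchange of crossing paths, familiar from the
theory of geodesics on a torus \cite{hed}.

First, $g_1$ is primitive. Suppose $g_1=mg$ with $g\in\Lambda$ and $m\ge2$. A
plane arc with chord $g_1$ also has the chord $g_1/m$ \cite{hopf}. So a minimal
path $\gamma_1$ from $0$ to $g_1$ meets its translate $\gamma_1+g$. Reconnecting
the two at a common point gives paths from $0$ to $g$ and from $g_1$ to
$g_1+g$, of total length $2d_1$. Then $d(g)\le d_1$, contrary to (B).

The wells thus form rows, the cosets of $\mathbb Zg_1$, which we label in order
by $n\in\mathbb Z$. Join consecutive wells of row $n$ by translates of
$\gamma_1$ to form a curve $\mathcal C_n$. These curves are disjoint. Indeed,
if $\gamma_1$ met $\gamma_1+b$ with $b$ outside row 0, the two possible
reconnections would give
\[
2d(b)\le2d_1,\qquad d(b+g_1)+d(b-g_1)\le2d_1 .
\]
All three of $b$ and $b\pm g_1$ would then be minimizers, contrary to (B).

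On the cylinder $\mathbb R^2/\mathbb Zg_1$, each $\mathcal C_n$ is a closed
curve that separates the two ends. For $n\ge2$, the curve $\mathcal C_n$ avoids
$\mathcal C_1$ and has a point higher than all of $\mathcal C_1$, so it is
connected to the upper end. Likewise $\mathcal C_0$ is connected to the lower
end. A minimal path from $0$ to a well $g$ in row $n\ge2$ must therefore meet
$\gamma_1+b$ for some $b$ in row 1. Reconnecting in the two possible ways gives
\[
d(b)+d(g-b-g_1)\le d(g)+d_1,\qquad d(b+g_1)+d(g-b)\le d(g)+d_1 .
\]
Let $\sigma>0$ be a margin by which all competitors in (B) lose, and let $D_n$
be the minimum of $d$ on row $n$. At most one of $b$ and $b+g_1$ is $\pm g_2$.
Hence
\[
D_n\ge D_{n-1}+d_2-d_1+\sigma,\qquad n\ge2 .
\]
In particular $g_2$ lies in row $\pm1$, so $g_1,g_2$ is a basis of $\Lambda$.
By induction, and by (B) for $|n|\le1$, every $g=mg_1+ng_2$ other than
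$0,\pm g_1,\pm g_2$ obeys
\begin{equation}
d(g)\ge d_1+|n|(d_2-d_1)+\sigma\max(1,|n|-1).\label{planar}
\end{equation}

For small $\eta$, Eq.~(\ref{planar}) implies
$(1-3\eta)d(g)\ge d_1+|n|(d_2-d_1)$. Put $\lambda=|J_{g_2}/J_{g_1}|$. We may
take $\lambda\le1$, exchanging the labels if necessary when $d_1=d_2$. Now
combine (\ref{upper}) and (\ref{lower}). The prefactor $(C/\kappa^2)^{|n|+1}$
is absorbed because $d(g)\ge c(|m|+|n|)$. For all these $g$ and small $\kappa$
we obtain
\begin{equation}
|J_g|\le|J_{g_1}|\,\lambda^{|n|}\,e^{-\eta d(g)/\kappa}.\label{hier}
\end{equation}
A jump across several rows is thus exponentially weaker than the process that
crosses them one at a time.

\underline{{\em (v) The Magnus Coefficient}:} Drop the constant in (\ref{K})
and divide by $|J_{g_1}|$. What remains is the Hermitian matrix
\begin{equation}
-\big(e^{i\theta_1}U+\lambda e^{i\theta_2}V+{\rm h.c.}\big)
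+\sum_{m,n}x_{mn}\lambda^{|n|}e^{i(m\theta_1+n\theta_2)}U^mV^n ,\label{harper}
\end{equation}
where $\theta_i=-g_i\cdot R+{\rm const}$. In a suitable basis $|j\rangle$, with
$j$ taken modulo $q$, we have $U|j\rangle=\omega^j|j\rangle$ and
$V|j\rangle=|j+1\rangle$, where $\omega$ is a primitive $q$th root of unity. By
(\ref{hier}), the quantity $x=\sum(1+|m|+|n|)|x_{mn}|$ tends to zero with
$\kappa$.

Suppose the lowest eigenvalue of (\ref{harper}) is simple for all $\theta$ and
all $E\in I$. Then $\psi(R)$ is nondegenerate, and $P$ maps it to a lowest
eigenvector of (\ref{harper}), with $E$ the ground state energy. We may deform
$E$ to a constant within $I$. The torus $\mathbb R^2/q\cL$ contains $q^2$ cells
and covers the $\theta$ torus once. By (\ref{frame}), the $f_b$ form a global
frame over it. Hence
\begin{equation}
q^2|\alpha|=|{\rm Ch}|,\label{chern}
\end{equation}
where Ch is the Chern number of the lowest eigenvector of (\ref{harper}) over
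$0\le\theta_1,\theta_2\le2\pi$. For $q=1$ the matrix $K$ is a number, so
$\alpha=0$. This case uses only (A).

Let $q\ge3$. We adapt the weak-coupling argument of Ref.~\cite{tknn}, keeping
track of the remainder. Let $\ell$ be the integer with
$\omega^\ell=e^{-2\pi i/q}$ and $0<|\ell|<q/2$. At $\lambda=x=0$ the matrix is
diagonal. As $\theta_1$ increases by $2\pi$, its lowest state changes $q$
times, each time from some $|j\rangle$ to $|j+\ell\rangle$. The other $q-2$
states stay a finite distance above each crossing.

For small $\lambda$ and $x$, eliminate these $q-2$ states in a fixed small
window of $\theta_1$ about a crossing. Include the $n=0$ terms in the diagonal
and expand in the rest. The expansion converges, since the rest has norm
$O(\lambda)$. The off-diagonal element of the resulting $2\times2$ matrix is a
sum over sequences of steps $n_i$ with $\sum n_i\equiv\ell\pmod q$. Each
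sequence carries the factor $\lambda^{\sum|n_i|}$. Because $|\ell|<q/2$, the
lowest power is $\lambda^{|\ell|}$. Exactly one term of this order contains no
$x_{mn}$, namely the one with $|\ell|$ unit steps. The element is therefore
\begin{equation}
-\lambda^{|\ell|}e^{i\ell\theta_2}\,[\,y(\theta_1)+O(\lambda+x)\,].\label{off}
\end{equation}
Here $y$ is a product of $|\ell|-1$ positive inverse energy denominators, and
it is bounded above and away from zero.

There is thus a $\lambda_0>0$, depending only on $q$, such that (\ref{off})
never vanishes when $0<\lambda\le\lambda_0$ and $x$ is small. The lowest
eigenvalue is then simple. In the window, the $j$ and $j+\ell$ components of
its eigenvector are both nonzero. Their ratio is a real multiple of
(\ref{off}), so it winds $\ell$ times with $\theta_2$. Between windows the
eigenvector is close to one $|j\rangle$, and we fix its phase by making that
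component positive. The $q$ transition functions all have the same winding, so
$|{\rm Ch}|=q|\ell|$.

For $\lambda_0\le\lambda\le1$ we use a theorem of Ref.~\cite{gap}: at $x=0$ and
$\lambda\ne0$, the $q$ bands of (\ref{harper}) are disjoint, except that the
middle two touch when $q$ is even. For $q\ge3$ the lowest gap is therefore
bounded below on this compact range of $\lambda$. It survives small $x$, and Ch
is unchanged by continuity.

In all cases (\ref{chern}) gives $|\alpha|=|\ell|/q<1/2$, which with
(\ref{cong}) is (\ref{main}). The smallest gap of (\ref{harper}) is comparable
to $\lambda^{|\ell|}$. For small $\lambda$ this follows from (\ref{off}) by
taking $\theta_1$ where the two diagonal entries agree. Since
$\partial_EK=\Oi$, the smallest gap of $H(R)$ is comparable to
$|J_{g_1}|\lambda^{|\ell|}$. We have proved our main result.

{\bf Theorem.} {\em Let $Q=p/q$ in lowest terms with $q\ne2$, and let (A)--(C)
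hold. For all sufficiently small $\kappa$, the ground state of (\ref{ham}) is
nondegenerate for every $R$, and $\alpha=\{Q\}$. For $q\ge3$ its smallest
excitation energy is}
\begin{equation}
\Delta=\exp\left(-\frac{d_1+q|\alpha|(d_2-d_1)+o(1)}{\kappa}\right).
\label{gapeq}
\end{equation}

For $q=2$ only the sign is left open. Take $U=\sigma_z$ and $V=\sigma_x$. The
coefficients of $\sigma_z$ and $\lambda\sigma_x$ in (\ref{harper}) are
$-2\cos\theta_1$ and $-2\cos\theta_2$, up to $O(x)$ in $C^1$. They have exactly
four common zeros, all nondegenerate. This remains so when $E$ is set to the
ground state energy, because $E$ then varies only on the scale $|J_{g_1}|$,
while the bounds (\ref{upper}) and (\ref{lower}) also hold, as upper bounds,
for $\kappa^j\partial_EJ_g$ with some fixed $j$ \cite{note}. The four zeros are
the preimages of two antipodal points of the Bloch sphere, so
$|{\rm Ch}|\le2$. Hence $\alpha=\pm1/2$ whenever it is defined.

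\underline{{\em (vi) Particular Arrays}:} Consider first a uniform rectangular
array, with nearest-neighbor vortex hoppings $t_x,t_y>0$ and $q\ne2$. The lowest
band is simple \cite{gap}. Chambers' relation \cite{cha} states that, for a
suitable origin of $k$,
\[
\det(M-E)=\Pi(E)-2t_x^q\cos(qk\cdot a_1)-2t_y^q\cos(qk\cdot a_2),
\]
where the polynomial $\Pi$ does not depend on $k$. Simplicity gives
$\Pi'(W)<0$, so (A) holds. It also follows that $W(k_x,k_y)$ is at least as
large as both $W(k_x,0)$ and $W(0,k_y)$. Let $d_x,d_y$ be the lengths of the
straight segments from $0$ to the neighboring wells $g_x,g_y$ on the two axes.
A path to $mg_x+ng_y$ has length at least $|m|d_x$, with equality only for a
straight segment along the $k_x$ axis. The same holds with $|n|d_y$ and the
$k_y$ axis. So $g_1,g_2$ are $g_x,g_y$ in some order, their minimal paths are
unique, and (B) and (C) hold. Eq.~(\ref{main}) therefore applies at every
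anisotropy, including the square array.

Next take a honeycomb array, with junction energies $E_1,E_2,E_3$ and charges
$\nu_A,\nu_B$ on its two sublattices. The vortex hops on a triangular lattice
with amplitudes $t_1,t_2,t_3>0$. Eliminating one sublattice from the quadratic
phase energy leaves the couplings $E_iE_j/(E_1+E_2+E_3)$. In the metric of
(\ref{ham}), the squared hop lengths are therefore proportional to
$E_1(E_2+E_3)$ and its two permutations. So the elementary triangles are acute.

Suppose the array is small, in the sense that $\kappa^2\gg t_i$, and that
neither charge is half an odd integer. By acuteness, for every $R$ there is an
elementary triangle outside which all sites lie at least $c\kappa^2$ above the
lowest one. If the $3\times3$ Hamiltonian of this triangle had a degenerate
lowest level, then subtracting that level would leave a matrix $vv^\dagger$.
The product of its hopping elements around the triangle would be nonnegative.
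But this product is $-t_1t_2t_3e^{2\pi i\nu}$, where $\nu$ is the enclosed
charge. So the gap is positive. It is bounded below uniformly in the site
energies, since it is at least $2\min t_i$ in the limit where one site is
removed. The other sites shift the low levels by only $O(t^2/\kappa^2)$. We can
thus deform the charges from $(0,0)$ to $(\{\nu_A\},\{\nu_B\})$ without closing
the gap. At $(0,0)$ the Hamiltonian is real and $\alpha=0$. By continuity and
(\ref{cong}),
\[
\alpha=\{\nu_A\}+\{\nu_B\}\qquad(\text{small array}).
\]

Now make junction 3 much stronger than the others, so that $E_3\gg E_1,E_2$ and
$t_3\ll t_1,t_2$. The model is then a small perturbation of a rectangular one.
For rational $Q$ with $q\ne2$, conditions (A)--(C) hold by openness, and
\[
\alpha=\{\nu_A+\nu_B\}\qquad(\text{large array}).
\]
For $\nu_A=\nu_B=1/3$ the two values are $+2/3$ and $-1/3$. When $t_i\ll E_j$,
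both regimes are reached by changing $N$ alone. The Hall sign then reverses
with the grains, junctions and gate charges all held fixed. In this model the
sign is not inherited from the grain material, in contrast to the expectation
of Ref.~\cite{gs}.

Ref.~\cite{gs} also proposed arrays as a test of the prediction of Vinokur
{\em et al.} \cite{vin} that pinning leaves $\sigma_{xy}$ unchanged. There is
no such invariance in the adiabatic quantum limit. A uniform square array with
$\nu=1/3$ has coefficient $+1/3$ per grain. Regard it instead as having two or
three grains per cell. By density, there are arbitrarily weak perturbations of
$H_0$ with these periods that satisfy (A)--(C). As $N\to\infty$ they give
$-1/6$ and $0$ per grain, respectively. More generally, a generic pattern with
$n$ grains per cell has a coefficient of magnitude at most $1/2n$ per grain.

We close with the limits of these results. They are theorems about the
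Hamiltonian (\ref{ham}), which omits additional vortex pairs and dissipation.
The limit $N\to\infty$ is taken at fixed $Q$ and $H_0$, and we have not
estimated the size at which it sets in. Highly symmetric arrays, such as the
regular triangular and honeycomb ones, may violate (A)--(C) and are then not
covered. Finally, (\ref{main}) requires coherent tunneling between valleys, and
for $q\ge3$ the gap (\ref{gapeq}) falls exponentially with $\sqrt N$. At larger
temperatures or driving rates the response can differ, so there is no conflict
with mean-field \cite{bhl} or dissipative \cite{vin} theories.

\begin{thebibliography}{99}
\bibitem{note} Differentiating (\ref{J}) gives
 $(\cH-E)\partial_Eu=u+\sum_g(\partial_EJ_g)w_g$ with $P\partial_Eu=0$. The two
 weighted estimates of part (iii) apply to $\partial_Eu$, with $u$ as a source,
 and lose only a fixed power of $\kappa$. Differentiating Green's identity then
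 bounds $\partial_EJ_{g_i}$.
\end{thebibliography}

\end{document}
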